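\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Q}{\mathbf{Tr}_{\mathcal{H}}Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the curvature dimension inequality on contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Baudoin--Wang curvature dimension inequality for the sub-Laplacian of a contact Riemannian manifold. In place of a horizontal and a vertical Bochner formula, we use a single commutation for the gradient in a rescaled metric. The hypotheses of the original statement need a correction. We make this correction and determine exactly for which constants the inequality holds.
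\end{abstract}

\tableofcontents

\section{Introduction}

Consider a contact Riemannian manifold $(\M,\theta,g)$ of dimension $2n+1$, with Reeb vector field $Z$, horizontal gradient $\nabla_\Ho$ and sub-Laplacian $L$. Since $L$ is not elliptic, the $\Gamma_2$ calculus of Bakry and \'Emery \cite{BE} has to be supplemented by terms in the direction $Z$. One sets $\Gamma(f)=|\nabla_\Ho f|^2$, $\Gamma^Z(f)=(Zf)^2$ and
\[
\Gamma_2(f)=\frac12L\Gamma(f)-\la\nabla_\Ho f,\nabla_\Ho Lf\ra,
\qquad
\Gamma_2^Z(f)=\frac12L\Gamma^Z(f)-(Zf)(ZLf).
\]
Baudoin and Garofalo \cite{BG} showed that on a Sasakian manifold a lower Ricci bound is equivalent to a family of lower bounds for $\Gamma_2+\nu\Gamma_2^Z$, $\nu>0$. The extension to all contact Riemannian manifolds is the main theorem of Baudoin and Wang \cite[Theorem 3.6]{BW}. It involves the Ricci tensor and the pseudo-Hermitian torsion $\tau$ of Tanno's connection, a quadratic form $\tau_2$ and two vector fields $\Q$ and $V$. All of these are defined in Section \ref{contact}. We write $\|\cdot\|$ for the Hilbert--Schmidt norm.

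\begin{theorem}[See Theorem \ref{main}]\label{intro}
Let $c_1\in\R$ and $c_2,c_3,\iota\ge0$. Suppose that at each point, and for each horizontal vector $u$,
\begin{equation}\label{hyp}
\Ric(u,u)-\tau_2(u)\ge c_1|u|^2,\quad |\Q|\le c_2,\quad |V|\le c_3,\quad \|\tau\|^2\le\frac\iota4 .
\end{equation}
Then every $f\in C^\infty(\M)$ and every $\nu>0$ satisfy
\begin{equation}\label{CD}
\begin{split}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge{}&\frac1{2n}(Lf)^2+\Big(c_1-\frac1\nu\Big)\Gamma(f)\\
&-(c_2+c_3\nu)\sqrt{\Gamma(f)\Gamma^Z(f)}+\Big(\frac n2-\frac\iota4\nu^2\Big)\Gamma^Z(f).
\end{split}
\end{equation}
\end{theorem}

The conclusion \eqref{CD} is exactly that of \cite{BW}. The hypotheses printed there (we always refer to the arXiv version) are instead
\begin{equation}\label{printed}
\Ric(u,u)+\tau_2(u)\ge c_1|u|^2,\quad |\Q|^2\le c_2,\quad |V|^2\le c_3,\quad |\tau u|^2\le\iota|u|^2 .
\end{equation}
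With these the statement is false, already for a linear function on flat $\R^3$ (Example \ref{example}). The minus sign before $\tau_2$ in \eqref{hyp} is the one that appears in the Bochner formulas of \cite{BW} and \cite{BY}. Two complements show that nothing true is lost in the correction.
\begin{enumerate}
\item \textbf{The exact condition} (Theorem \ref{converse}). The same proof gives a necessary and sufficient condition on $(c_1,c_2,c_3,\iota)$ for \eqref{CD}. In particular, the first and last bounds in \eqref{hyp} are necessary.
\item \textbf{The printed hypotheses} (Corollary \ref{rho}). Under \eqref{printed} as it stands, the result announced in \cite[Theorem 1.2]{BW} holds, with explicit constants. That is the form of the inequality on which the applications in \cite{BW} are based. We do not revisit them here.
\end{enumerate}

Earlier proofs treat $\Gamma_2$ and $\Gamma_2^Z$ separately. In \cite{BW}, each is expanded in the structure functions of a frame in which $\tau$ has zero diagonal. The coefficients are identified with tensors by further calculations, and the sum is then regrouped into three blocks that are estimated in turn. Bochner formulas in complex frames are given in \cite{WW} and \cite{YZZ}. The closest work is that of Baudoin and Yang \cite{BY}, who build on Hladky \cite{H} and treat general foliations tensorially. They derive a horizontal and a vertical formula from four preliminary lemmas, and combine the two to get a formula for the full gradient.

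Here the two separate formulas are never needed. Let $W$ be the gradient of $f$ for the metric in which $Z$ has squared length $1/\nu$. Then $\Gamma_2(f)+\nu\Gamma_2^Z(f)=\frac12L|W|_\nu^2-WLf$. This metric is parallel for Tanno's connection, so the classical three-line proof of Bochner's formula applies, with the torsion $T$ carried along. All second derivatives of $f$ land in the square $|\nabla_XW+T(W,X)|_\nu^2$, and each part of \eqref{CD} can then be read off:
\begin{itemize}
\item $\frac1{2n}(Lf)^2$ and $\frac n2\Gamma^Z(f)$ come from the trace and the skew-symmetric part of the expression being squared;
\item the terms in $1/\nu$ and $\nu^2$ are the two components of $-|T(W,\cdot)|_\nu^2$;
\item the remaining terms are $\Ric$, $\tau_2$, $\Q$ and $V$, in the form in which they are defined.
\end{itemize}

The ingredients are known. Rescaled metrics are used for this purpose on Riemannian foliations in \cite{BKW} and \cite{GT1}; for contact manifolds this is the case $\tau=0$. The expression $\nabla_XW+T(W,X)$ is Driver's adjoint connection \cite{D}, and our commutation is the one behind the Weitzenb\"ock formula of Elworthy, Le Jan and Li \cite{ELL} and of Grong and Thalmaier \cite{GT2}. When $\tau\ne0$ the adjoint connection does not preserve the rescaled metric. This does no harm below, because we differentiate only with $\nabla$.

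Section \ref{contact} fixes the notation and checks the elementary properties of the connection. Theorem \ref{intro} is proved in Sections \ref{sec-bochner} and \ref{sec-bounds}. Section \ref{sec-sharp}, which that proof does not use, contains the two complements and the example.

\section{The sub-Laplacian and Tanno's connection}\label{contact}

Let $\Ho=\ker\theta$ and $g=\la\cdot,\cdot\ra$. We use the normalization $d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y])$, as in the structure equations of \cite{BW}. The Reeb field is defined by $\theta(Z)=1$ and $d\theta(Z,\cdot)=0$, so its flow preserves $\theta$ and $\Ho$. To say that $(\M,\theta,g)$ is contact Riemannian means that $Z$ is a unit normal to $\Ho$ and that, on $\Ho$,
\[
d\theta(X,Y)=\la X,JY\ra\quad\text{with}\quad J^2=-I .
\]
Thus $J$ is a skew-symmetric isometry of $\Ho$, and the Riemannian volume is a constant multiple of $\theta\wedge(d\theta)^n$. The sub-Laplacian is $Lf=\dv\nabla_\Ho f$. Throughout, $X_1,\dots,X_{2n}$ is an arbitrary orthonormal basis of $\Ho$ at the point considered. Completeness plays no role.

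Define a symmetric endomorphism $\tau$ of $\Ho$ by $2\la\tau X,Y\ra=(\mathcal L_Zg)(X,Y)$. Let $\nabla^R$ be the Levi-Civita connection. Tanno's connection (\cite{T}; see \cite[Section 2]{BY} for this description) is given for horizontal fields $X,Y$ by
\[
\nabla_XY=(\nabla^R_XY)_\Ho,\qquad \nabla_ZX=[Z,X]+\tau X,\qquad \nabla Z=0 .
\]
We write $T(X,Y)=\nabla_XY-\nabla_YX-[X,Y]$, $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. By these definitions,
\begin{equation}\label{ricci}
\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)+\nabla_{T(Y,X)}
\end{equation}
on vector fields. The same holds on functions, without the curvature term.

\begin{lemma}\label{basic}
The metric $g$, the field $Z$ and the bundle $\Ho$ are parallel. For $X,Y\in\Ho$,
\begin{equation}\label{torsion}
T(X,Y)=\la X,JY\ra Z,\qquad T(Z,X)=\tau X .
\end{equation}
Moreover, $\tr\tau=0$ and $Lf=\sum_i\nabla^2_{X_i,X_i}f$.
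\end{lemma}

\begin{proof}
The first assertion and \eqref{torsion} are read from the definition of $\nabla$: the identity $\nabla_Zg=0$ restates the definition of $\tau$, and $T(X,Y)=-\theta([X,Y])Z$ for horizontal fields. Since $Z$ preserves the volume, $\tr\tau=\dv Z=0$. Finally, a horizontal field $u$ satisfies $\la\nabla^R_Zu,Z\ra=\la[Z,u],Z\ra=0$. Hence $\dv u=\sum_i\la\nabla_{X_i}u,X_i\ra$, and we take $u=\nabla_\Ho f$.
\end{proof}

The tensors in \eqref{hyp} are those of \cite{BW}. For $u\in\Ho$ and arbitrary $X,Y$,
\begin{align*}
\Ric(X,Y)&=\sum_i\la R(X_i,X)Y,X_i\ra,\\
\tau_2(u)&=\sum_i\la T(X_i,T(X_i,u)),u\ra=-\la\tau Ju,u\ra,\\
\Q&=\sum_i(\nabla_{X_i}J)X_i,\\
V&=\sum_i\big(\Ric(Z,X_i)X_i+(\nabla_{X_i}T)(Z,X_i)\big).
\end{align*}
Both $\Q$ and $V$ are horizontal.

\section{The curvature dimension inequality}

\subsection{A single Bochner formula}\label{sec-bochner}

Fix $\nu>0$ and $f\in C^\infty(\M)$. Let $\la\cdot,\cdot\ra_\nu$ be the metric $g+(\nu^{-1}-1)\,\theta\otimes\theta$, which is parallel by Lemma \ref{basic}. The gradient of $f$ for this metric is
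\[
W=u+\nu zZ,\qquad\text{where } u=\nabla_\Ho f,\quad z=Zf .
\]

\begin{proposition}\label{bochner}
With $P_i=T(W,X_i)$, we have
\begin{equation}\label{B}
\begin{split}
\Gamma_2(f)+\nu\Gamma_2^Z(f)={}&\sum_i|\nabla_{X_i}W+P_i|_\nu^2-\sum_i|P_i|_\nu^2\\
&+\Ric(W,W)+\sum_i(\nabla_{X_i}T)(W,X_i)f+\sum_iT(X_i,P_i)f .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is $\frac12L|W|_\nu^2-WLf$, and $Lf=\sum_i\la\nabla_{X_i}W,X_i\ra_\nu$. Since the metric and $\Ho$ are parallel, $\nabla$ commutes with the trace over $\Ho$. The left-hand side therefore equals
\begin{equation}\label{leibniz}
\sum_i\Big(|\nabla_{X_i}W|_\nu^2+\la\nabla^2_{X_i,X_i}W,W\ra_\nu-\la\nabla^2_{W,X_i}W,X_i\ra_\nu\Big).
\end{equation}
Applying \eqref{ricci} to $f$ gives, for all tangent vectors $X,Y$,
\begin{equation}\label{sym}
\la\nabla_XW,Y\ra_\nu=\la\nabla_YW,X\ra_\nu+\la T(Y,X),W\ra_\nu .
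\end{equation}
For $X=X_i$ and $P=P_i$ it follows that
\begin{align*}
\la\nabla^2_{X,X}W,W\ra_\nu&=\la\nabla^2_{X,W}W,X\ra_\nu+(\nabla_XT)(W,X)f+\la P,\nabla_XW\ra_\nu,\\
\la\nabla^2_{X,W}W,X\ra_\nu&=\la\nabla^2_{W,X}W,X\ra_\nu+\la R(X,W)W,X\ra_\nu+\la\nabla_PW,X\ra_\nu,\\
\la\nabla_PW,X\ra_\nu&=\la\nabla_XW,P\ra_\nu+T(X,P)f .
\end{align*}
The first line is the covariant derivative of the tensor identity \eqref{sym} in the direction $X$, evaluated at $Y=W$. The second is \eqref{ricci}, and the third is \eqref{sym} again. Add the three lines, insert the result in \eqref{leibniz}, and write $|\nabla_XW|_\nu^2+2\la\nabla_XW,P\ra_\nu=|\nabla_XW+P|_\nu^2-|P|_\nu^2$.
\end{proof}

\subsection{Curvature dimension bounds}\label{sec-bounds}

\begin{theorem}\label{main}
On any contact Riemannian manifold, with $u=\nabla_\Ho f$ and $z=Zf$,
\begin{equation}\label{pointwise}
\begin{split}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge{}&\frac1{2n}(Lf)^2+\Ric(u,u)-\tau_2(u)-\frac1\nu|u|^2\\
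&+z\la\Q+\nu V,u\ra+\Big(\frac n2-\nu^2\|\tau\|^2\Big)z^2 .
\end{split}
\end{equation}
In particular, \eqref{hyp} implies \eqref{CD}.
\end{theorem}

\begin{proof}
By \eqref{torsion}, $P_i=\nu z\,\tau X_i+\la u,JX_i\ra Z$. Splitting $W=u+\nu zZ$ in the last four terms of \eqref{B} gives
\begin{align*}
\sum_i|P_i|_\nu^2&=\frac1\nu|u|^2+\nu^2z^2\|\tau\|^2,\\
\Ric(W,W)&=\Ric(u,u)+\nu z\,\Ric(Z,u),\\
\sum_i(\nabla_{X_i}T)(W,X_i)f&=z\la\Q,u\ra+\nu z\sum_i\la(\nabla_{X_i}T)(Z,X_i),u\ra,\\
\sum_iT(X_i,P_i)f&=-\tau_2(u)+\nu z^2\tr(J\tau).
\end{align*}
The second line uses $R(\cdot,\cdot)Z=0$. The last terms of the second and third lines add up to $\nu z\la V,u\ra$. Also $\tr(J\tau)=0$, because $J$ is skew-symmetric and $\tau$ is symmetric.

It remains to bound the first term of \eqref{B}. The horizontal part of $\nabla_{X_i}W+P_i$ is $BX_i$, where $BX=\nabla_Xu+\nu z\,\tau X$ for $X\in\Ho$. We have $\tr B=Lf$ by Lemma \ref{basic}, and $B-B^*=zJ$ by \eqref{sym} and \eqref{torsion}. Hence
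\begin{equation}\label{square}
\sum_i|\nabla_{X_i}W+P_i|_\nu^2\ge\|B\|^2=\Big\|\frac{B+B^*}2\Big\|^2+\Big\|\frac z2J\Big\|^2\ge\frac1{2n}(Lf)^2+\frac n2z^2 .
\end{equation}
This proves \eqref{pointwise}. Under \eqref{hyp} we have $z\la\Q+\nu V,u\ra\ge-(c_2+c_3\nu)|u||z|$, and \eqref{CD} follows.
\end{proof}

\subsection{Sharpness of the constants}\label{sec-sharp}

The proof of Theorem \ref{intro} is complete, and we turn to its hypotheses. The bound on $\Q$ always holds with $c_2=0$. This is a classical identity of contact metric geometry (see \cite{Bl}), whose proof we include.

\begin{lemma}\label{Q}
On any contact Riemannian manifold, $\Q=0$.
\end{lemma}

\begin{proof}
The form $d\theta$ is closed, and $T(\Ho,\Ho)$ lies in its kernel. So the cyclic sum of $\nabla d\theta$ over three horizontal vectors vanishes. For the vectors $X_i$, $JX_i$ and $U\in\Ho$ this reads
\[
\la JX_i,(\nabla_{X_i}J)U\ra+\la U,(\nabla_{JX_i}J)X_i\ra+\la X_i,(\nabla_UJ)JX_i\ra=0 .
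\]
Each $\nabla_XJ$ is skew-symmetric and anticommutes with $J$, and $(JX_i)$ is again an orthonormal basis. After summation over $i$, the first two terms therefore each give $\la J\,\Q,U\ra$. The third gives $\tr((\nabla_UJ)J)=0$.
\end{proof}

As in \cite{BG} and \cite[Theorem 3.8]{BW}, a converse is obtained by prescribing the second derivatives of $f$ at a point.

\begin{theorem}\label{converse}
Let $c_1\in\R$ and $c_2,c_3,\iota\ge0$. Inequality \eqref{CD} holds for all $f\in C^\infty(\M)$ and $\nu>0$ if and only if, for all $u\in\Ho$ and $s\in\R$,
\begin{equation}\label{iff}
\Ric(u,u)-\tau_2(u)+s\la V,u\ra-s^2\|\tau\|^2\ \ge\ c_1|u|^2-c_3|s||u|-\frac\iota4s^2 .
\end{equation}
In particular, \eqref{CD} forces the first and last bounds in \eqref{hyp}. It also forces $|V|\le c_3$ at every point where $\|\tau\|^2=\iota/4$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{pointwise} and Lemma \ref{Q}, with $s=\nu z$.

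For necessity, fix $x\in\M$, $u\in\Ho_x$, $s\in\R$ and $\nu>0$, and put $z=s/\nu$. Choose $f$ with $\nabla_\Ho f(x)=u$ and $Zf(x)=z$. The bilinear form
\[
b(X,Y)=\Big\la\nabla_XW+T(W,X)-\frac z2JX,\,Y\Big\ra_\nu,\qquad X\in\Ho_x,\ Y\in T_x\M,
\]
is symmetric on $\Ho_x\times\Ho_x$, since $B-B^*=zJ$. It thus extends to a symmetric form on $T_x\M$. Subtract from $f$ a function that has a critical point at $x$ with this form as its Hessian. This leaves $u$ and $z$ unchanged at $x$ and makes $b=0$. Then $Lf(x)=0$, and \eqref{square} and \eqref{pointwise} are equalities at $x$. Now \eqref{CD} at $x$ is \eqref{iff} with the additional term $-c_2|s||u|/\nu$ on the right. Let $\nu\to\infty$.

The last assertions follow from \eqref{iff} by taking $s=0$, $u=0$ and $s\to\pm\infty$, respectively.
\end{proof}

\begin{corollary}\label{rho}
Assume either \eqref{hyp} or \eqref{printed}, and let $\varepsilon>0$. Then for all $f\in C^\infty(\M)$ and $\nu>0$,
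\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1{2n}(Lf)^2+\Big(\rho_1-\frac1\nu\Big)\Gamma(f)+\Big(\frac n2-\rho_3\nu^2\Big)\Gamma^Z(f),
\]
where
\[
(\rho_1,\rho_3)=
\begin{cases}
\big(c_1-\varepsilon,\ \frac\iota4+\frac{c_3^2}{4\varepsilon}\big)&\text{under \eqref{hyp}},\\[3pt]
\big(c_1-2\sqrt\iota-\varepsilon,\ 2n\iota+\frac{c_3}{4\varepsilon}\big)&\text{under \eqref{printed}}.
\end{cases}
\]
\end{corollary}

\begin{proof}
In \eqref{pointwise}, use Lemma \ref{Q} and $|\nu z\la V,u\ra|\le\varepsilon|u|^2+\frac{|V|^2}{4\varepsilon}\nu^2z^2$. Under \eqref{printed}, use also $\|\tau\|^2\le2n\iota$ and $|\tau_2(u)|\le\sqrt\iota\,|u|^2$.
\end{proof}

Finally, we check directly that \eqref{printed} does not imply \eqref{CD} with the same constants.

\begin{example}\label{example}
Take $\R^3$ with coordinates $(x,y,t)$, the Euclidean metric and $\theta=\cos t\,dx+\sin t\,dy$. The orthonormal frame
\[
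X_1=\partial_t,\qquad X_2=-\sin t\,\partial_x+\cos t\,\partial_y,\qquad Z=\cos t\,\partial_x+\sin t\,\partial_y
\]
satisfies $[X_1,X_2]=-Z$, $[X_1,Z]=X_2$ and $[X_2,Z]=0$. This is a complete contact Riemannian manifold, with $L=X_1^2+X_2^2$, $\tau X_1=\frac12X_2$ and $\tau X_2=\frac12X_1$. All the tensors of Section \ref{contact} have constant components in this frame. So \eqref{printed} holds with $\iota=\frac14$ and some $c_1,c_2,c_3$.

Let $f=x$ and $\nu=1$. Then $Lf=0$ and $\Gamma(f)+\Gamma^Z(f)=\sin^2t+\cos^2t=1$, so the left-hand side of \eqref{CD} vanishes. At $t=0$ the right-hand side is $\frac12-\frac\iota4$, which equals $\frac7{16}$ for $\iota=\frac14$. In fact \eqref{CD} requires $\iota\ge2=4\|\tau\|^2$, which is the bound in \eqref{hyp}.

The discrepancy has two sources in the proof of \cite[Theorem 3.6]{BW}. The term coupling $\tau$ with the second derivatives of $f$ is carried over from the vertical formula as $2\nu\sum_{l<j}$ instead of $4\nu\sum_{l<j}$. In addition, the form $\mathcal U$ used there involves the Hilbert--Schmidt norm of $\tau$, whereas \eqref{printed} bounds its operator norm.
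\end{example}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry, M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BG} F. Baudoin, N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. 19 (2017), 151--219.

\bibitem{BKW} F. Baudoin, B. Kim, J. Wang, \emph{Transverse Weitzenb\"ock formulas and curvature dimension inequalities on Riemannian foliations with totally geodesic leaves}, arXiv:1408.0548.

\bibitem{BW} F. Baudoin, J. Wang, \emph{Curvature dimension inequalities and subelliptic heat kernel gradient bounds on contact manifolds}, Potential Anal. 40 (2014), 163--193; arXiv:1211.3778.

\bibitem{BY} F. Baudoin, G. Yang, \emph{Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations}, arXiv:2601.02035.

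\bibitem{Bl} D. E. Blair, \emph{Riemannian Geometry of Contact and Symplectic Manifolds}, 2nd ed., Progress in Mathematics 203, Birkh\"auser, 2010.

\bibitem{D} B. K. Driver, \emph{A Cameron--Martin type quasi-invariance theorem for Brownian motion on a compact Riemannian manifold}, J. Funct. Anal. 110 (1992), 272--376.

\bibitem{ELL} K. D. Elworthy, Y. Le Jan, X.-M. Li, \emph{On the Geometry of Diffusion Operators and Stochastic Flows}, Lecture Notes in Math. 1720, Springer, 1999.

\bibitem{GT1} E. Grong, A. Thalmaier, \emph{Curvature-dimension inequalities on sub-Riemannian manifolds obtained from Riemannian foliations, Part I}, arXiv:1408.6873.

\bibitem{GT2} E. Grong, A. Thalmaier, \emph{Stochastic completeness and gradient representations for sub-Riemannian manifolds}, arXiv:1605.00785.

\bibitem{H} R. K. Hladky, \emph{Connections and curvature in sub-Riemannian geometry}, arXiv:0912.3535.

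\bibitem{T} S. Tanno, \emph{Variational problems on contact Riemannian manifolds}, Trans. Amer. Math. Soc. 314 (1989), 349--379.

\bibitem{WW} F. Wu, W. Wang, \emph{The Bochner-type formula and the first eigenvalue of the sub-Laplacian on a contact Riemannian manifold}, arXiv:1501.06775.

\bibitem{YZZ} G. Yang, B. Zhao, W. Zheng, \emph{Sub-Laplacian comparison theorem and gradient estimates on complete noncompact contact Riemannian manifolds}, arXiv:2610.31720.

\end{thebibliography}

\end{document}
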